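\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\CL}{\mathcal{CL}}
\newcommand{\Seq}{\mathbb{T}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title{Normal Wijsman Hyperspaces of Metric Spaces Are Metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a metric space $(X,d)$, the hyperspace $\CL(X)$ of nonempty closed
subsets is considered with the Wijsman topology. This hyperspace is
metrizable exactly when $X$ is separable, and Di Maio and Meccariello
asked in 1998 whether its normality already forces metrizability. The
question is answered affirmatively, in ZFC and for all metric spaces.
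The same conclusion is obtained when $\CL(X)$ is meta-Lindel\"of. In the
main construction, finite subsets of $X$ are placed above finite sets of
formal balls in the Egli-Milner relation, in such a way that their
closure in $\CL(X)$ contains nothing but limits of $\omega$-chains.

It is then shown that the symmetry of $d$ is essential. There is a
quasi-metric space, bi-Lipschitz equivalent to a complete ultrametric
space, whose Wijsman hyperspace is paracompact and not metrizable.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we study
a problem about the separation properties of hyperspaces. A nonempty closed
subset $A$ of a metric space $(X,d)$ is determined by its distance
function $x\mapsto d(x,A)$. Pointwise convergence of these functions
defines the Wijsman topology on the set $\CL(X)$ of all such subsets. It
originates in the work of Wijsman on convex sets \cite{wijsman} and is
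one of the basic hyperspace topologies \cite{beer}. The space $\CL(X)$ is
always Tychonoff, and Lechicki and Levi showed that it is metrizable if
and only if $X$ is separable \cite{lechicki}.

For the other classical hyperspace topologies, normality is well
understood. The Vietoris hyperspace is normal only if the base space is
compact, as was proved by Keesling under the continuum hypothesis
\cite{keesling} and by Velichko in ZFC \cite{velichko}. The Fell
hyperspace of a Hausdorff space is normal if and only if that space is
locally compact and Lindel\"of \cite{fell}. In 1998, Di Maio and
Meccariello \cite{dimaio} posed the corresponding problem for the Wijsman
topology: \emph{is $\CL(X)$ metrizable whenever it is normal?}

Several partial answers are known. A construction of Chaber and Pol
\cite{chaber} covers the case where the points with no compact
neighbourhood form a nonseparable set. Hol\'a and Novotn\'y \cite{hola}
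gave a positive answer for linear metric spaces. Cao and Junnila
\cite{cao} proved that \emph{hereditary} normality of $\CL(X)$ implies
metrizability. Hern\'andez-Guti\'errez and Szeptycki \cite{hs} showed that
$\CL(X)$ is not normal if $X$ is locally separable and its weight is a
regular uncountable cardinal. These results leave out, for instance,
discrete spaces of singular cardinality, and spaces with a single
non-isolated point all of whose neighbourhoods are uncountable. To our
knowledge, the general problem has remained open.

In the present work, we prove that $\CL(X)$ is neither normal nor
meta-Lindel\"of for any nonseparable metric space $(X,d)$
(Theorem \ref{main}). No assumption is made on the weight, the local
structure or the completeness of $X$.

The difficulty is the following. A nonseparable space contains an
uncountable uniformly discrete set $\{x_\beta:\beta<\omega_1\}$, and one
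would like its tails to form a closed copy of $\omega_1$ in $\CL(X)$. But
the Wijsman topology involves the distances from all points of $X$, and
these may destroy the continuity of the tails at every limit ordinal. Our
way out is to use the points which are responsible for this. If there are
stationarily many of them, then, by the symmetry of $d$, they form a
uniformly discrete set on which uncountably many balls centred at the
$x_\beta$ have uncountable traces, while each point lies in only countably
many of these balls.

To exploit such a family we use a construction resembling that of Ali-Akbari and
Pourmahdian \cite{ap}. Building on the formal balls of Edalat and Heckmann
\cite{edalat}, they approximate a compact set by finite sets of formal
balls under the Egli-Milner relation, and they work with $\omega$-chains
of finite sets instead of arbitrary directed families. We attach a finite
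subset of $X$ to each finite sequence of our balls, so that the closure of
these finite sets in $\CL(X)$ is just their chain completion. Every member
of the closure is then countable, and so it misses one of the balls. On
the other hand, every countable family of the balls is met by the limit of
a single $\omega$-chain, and stationarily many of these chains must share
a finite stage. These facts together contradict normality. None of the theorems
of \cite{ap} is needed.

Two further debts should be recorded. The test for non-normality in
Section 2 is modelled on the classical argument for
$\omega_1\times(\omega_1+1)$, and pressing down along $\omega$-sequences
of countable ordinals is familiar from Pol's example \cite{pol}. Section
3, which treats locally separable spaces, is closest to \cite{hs}. What is
added there is the choice of a nonseparable ball of least density and a
ranking of its pieces by countable ordinals, which removes the restriction
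on the weight.

The $\omega$-chain construction is given in Section 4 and the main theorem
is proved in Section 5. In Section 6, we show by an example that the
theorem does not extend to quasi-metric spaces.

\section{Preliminaries}

We refer to \cite{engelking} for general topology and to \cite{jech} for
stationary sets. Until Section 6, $(X,d)$ is a nonempty metric space. A
\emph{ball} is a set $B(x,r)=\{y\in X: d(x,y)<r\}$ with $0<r<\infty$. The
least cardinality of a dense subset of $A\subseteq X$ is denoted by
$\dens A$. A set is \emph{$\epsilon$-separated} if its distinct points are
at distance at least $\epsilon$, and \emph{separated} if this holds for
some $\epsilon>0$. Every subset of a separated set is closed. A space is
\emph{meta-Lindel\"of} if each of its open covers has a point-countable
open refinement.

\begin{fact}\label{metric}
Let $A\subseteq A'\subseteq X$.
\begin{enumerate}[(1)]
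\item $\dens A\leq\dens A'$.
\item If $A$ is separable, then it is Lindel\"of and meets only countably
many members of any disjoint family of open sets.
\item If $A$ is not separable, then it has a separated subset of
cardinality $\omega_1$.
\end{enumerate}
\end{fact}
\begin{proof}
See \cite{engelking}, Section 4.1.
\end{proof}

\begin{fact}\label{fodor}
Let $E\subseteq\omega_1$ be stationary. If $f$ is a function on $E$ which
has countable range, or which satisfies $f(\delta)<\delta$ for all
$\delta\in E$, then $f$ is constant on a stationary set.
\end{fact}
\begin{proof}
The second case is Fodor's pressing down lemma. See \cite{jech},
Chapter 8.
\end{proof}

Next, we recall the terminology of \cite{edalat,ap}. A \emph{formal ball}
is a pair $(x,r)\in X\times[0,\infty)$, and $(x,r)\prec(y,s)$ means that
$d(x,y)<r-s$. A point $z$ is identified with $(z,0)$, so that
$(x,r)\prec z$ says that $z\in B(x,r)$. For sets $F$ and $G$ of formal
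balls, the \emph{Egli-Milner relation} $F\prec_{EM}G$ holds if every
$a\in F$ satisfies $a\prec b$ for some $b\in G$, and every $b\in G$
satisfies $a\prec b$ for some $a\in F$.

\begin{defi}
The set of nonempty closed subsets of $X$ is denoted by $\CL(X)$. It is
always equipped with the \emph{Wijsman topology}, the weakest topology for
which the map
\[
A\longmapsto d(x,A)=\inf_{a\in A}d(x,a)
\]
is continuous for every $x\in X$. For open $V\subseteq X$, we put
$\Diamond V=\{A\in\CL(X): A\cap V\neq\emptyset\}$.
\end{defi}

The following properties will be used throughout.

\begin{lem}\label{basic}
Let $V\subseteq X$ be open, let $P\subseteq X$ be closed, and let $(A_i)$
be a net in $\CL(X)$.
\begin{enumerate}[(1)]
\item $\Diamond V$ is open. The sets $\{A: A\subseteq P\}$ and
$\{A: P\subseteq A\}$ are closed.
\item If $(A_i)$ is increasing and $A=\bigcup_iA_i$ is closed, then
$A_i\to A$.
\item If $A_i\to A$, then $A_i\cup P\to A\cup P$. Moreover, $A_i'\to A$
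for all $A'_i\in\CL(X)$ with $A\subseteq A'_i\subseteq A_i$.
\item If $X$ is separable, then $\CL(X)$ is separable and metrizable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) $\Diamond V$ is the union of the open sets $\{A: d(x,A)<r\}$ with
$B(x,r)\subseteq V$. The second set is the complement of
$\Diamond(X\setminus P)$. The third is defined by the equations
$d(x,A)=0$, $x\in P$.

(2) and (3) hold because the distance function of a union is the infimum
of the distance functions of its members.

(4) Distance functions are $1$-Lipschitz. So their pointwise convergence
can be tested on a countable dense subset of $X$, and $\CL(X)$ embeds in
$\mathbb{R}^\omega$.
\end{proof}

\section{Planks and ladders}

In this section, we isolate the two configurations which will be found in
$\CL(X)$. Let $\Seq$ be the set of nonempty finite sequences of countable
ordinals, and let $\Seq_\delta$ consist of those whose entries are all
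less than $\delta$. An ordinal is identified with a sequence of length
one, so that $\omega_1\subseteq\Seq$.

\begin{defi}\label{plank}
Let $Y$ be a topological space, let $T\subseteq\Seq$, and let
$E\subseteq\omega_1$ be stationary. A \emph{plank} in $Y$ consists of
points $y_\delta$ ($\delta\in E$) and $\Phi(t,\gamma)$ ($t\in T$,
$\gamma\leq\omega_1$) such that
\begin{enumerate}
\item[(P1)] for each $t\in T$, the net
$(\Phi(t,\gamma))_{\gamma<\omega_1}$ converges to $\Phi(t,\omega_1)$;
\item[(P2)] each $y_\delta$ is in the closure of
$\{\Phi(t,\delta): t\in T\cap\Seq_\delta\}$;
\item[(P3)] $\{y_\delta:\delta\in E\}$ and
$\{\Phi(t,\omega_1): t\in T\}$ have disjoint closures.
\end{enumerate}
A \emph{ladder} in $Y$ consists of points $z_\delta$ ($\delta\in E$) and
$w_t$ ($t\in T$) such that
\begin{enumerate}
\item[(L1)] each $z_\delta$ is in the closure of
$\{w_t: t\in T\cap\Seq_\delta\}$;
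\item[(L2)] each point of $Y$ has a neighbourhood which contains
$z_\delta$ for only countably many $\delta$.
\end{enumerate}
\end{defi}

Note that (L2) has to be checked only at points of the closure of
$\{z_\delta:\delta\in E\}$.

\begin{lem}\label{test}
A space which contains a plank is not normal. A space which contains a
ladder is not meta-Lindel\"of.
\end{lem}
\begin{proof}
First observe that if $t_\delta\in\Seq_\delta$ for all $\delta\in E$, then
$t_\delta$ is constant on a stationary set. Indeed, by Fact \ref{fodor}
the largest entry of $t_\delta$ is constant on a stationary set. On that
set $t_\delta$ takes only countably many values, and Fact \ref{fodor}
applies again.

Suppose that a normal space contains a plank. By (P3), there is an open
set $V$ which contains every $y_\delta$ and whose closure contains no
$\Phi(t,\omega_1)$. By (P2), choose $t_\delta\in T\cap\Seq_\delta$ with
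$\Phi(t_\delta,\delta)\in V$. Then there is a single $t$ with
$\Phi(t,\delta)\in V$ for unboundedly many $\delta$. By (P1),
$\Phi(t,\omega_1)$ is in the closure of $V$, which is a contradiction.

Now suppose that a ladder is given. By (L2), the open sets which contain
$z_\delta$ for only countably many $\delta$ form a cover. Let $\mathcal V$
be an open refinement of this cover. Choose $V_\delta\in\mathcal V$
containing $z_\delta$ and, by (L1), $t_\delta\in T\cap\Seq_\delta$ with
$w_{t_\delta}\in V_\delta$. Some $t$ equals $t_\delta$ for uncountably
many $\delta$, whereas each member of $\mathcal V$ equals $V_\delta$ for
only countably many $\delta$. Hence $w_t$ belongs to uncountably many
members of $\mathcal V$.
\end{proof}

\section{Locally separable spaces}

Throughout this section, $X$ is not separable, but each of its points has
a separable neighbourhood. For $x\in X$, put
\[
\rho(x)=\sup\{r>0: B(x,r)\text{ is separable}\}.
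\]
A countable union of separable sets is separable. Hence
$0<\rho(x)<\infty$, and $B(x,r)$ is separable if and only if
$r\leq\rho(x)$. Since $B(y,r-d(x,y))\subseteq B(x,r)$ whenever $r>d(x,y)$,
the function $\rho$ is $1$-Lipschitz.

\begin{defi}
A set $U\subseteq X$ is \emph{saturated} if $B(x,\rho(x))\subseteq U$ for
every $x\in U$. It is \emph{thin} if it contains no nonseparable ball.
\end{defi}

Unions and intersections of saturated sets are saturated. So every
$A\subseteq X$ is contained in a smallest saturated set, denoted by
$\sat A$. Note also that $X$ itself is not thin.

\begin{lem}\label{sat}
\hfill
\begin{enumerate}[(1)]
\item Every saturated set is open and closed.
\item $\dens(\sat A)\leq\max\{\dens A,\omega\}$ for every $A\subseteq X$.
\item If $U$ is saturated and thin, then $d(x,X\setminus U)=\rho(x)$ for
every $x\in U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A saturated set $U$ is clearly open. If $x_n\in U$ and $x_n\to x$,
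then $\rho(x_n)\to\rho(x)>0$. So $x\in B(x_n,\rho(x_n))\subseteq U$ for
large $n$.

(2) Put $N(A)=\bigcup_{x\in A}B(x,\rho(x))$. If $A_0$ is dense in $A$,
then $N(A)=N(A_0)$ by the continuity of $\rho$. Thus
$\dens N(A)\leq\max\{\dens A,\omega\}$. Now $\sat A$ is the union of the
sets $N(A),N(N(A)),\ldots$, and the claim follows.

(3) The ball $B(x,\rho(x))$ is contained in $U$. For $r>\rho(x)$, the ball
$B(x,r)$ is nonseparable, and so it is not contained in $U$.
\end{proof}

The next lemma arranges a part of $X$ into a chain of length $\omega_1$,
whatever the weight of $X$ is.

\begin{lem}\label{chain}
There are an increasing family $(U_\alpha)_{\alpha<\omega_1}$ of saturated
sets, with union $U$, and an open set $Q\subseteq U$ such that
\begin{enumerate}[(a)]
\item $U_\delta=\bigcup_{\alpha<\delta}U_\alpha$ for every limit ordinal
$\delta<\omega_1$;
\item $U$ is not thin;
\item $U_\alpha\cup Q$ is thin for every $\alpha$;
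\item $Q\not\subseteq U_\alpha$ for every $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda\geq\omega_1$ be the least density of a nonseparable ball.
Take a ball of density $\lambda$ and let $U$ be its saturation. Then (b)
holds, and $\dens U=\lambda$ by Lemma \ref{sat}. Fix a dense subset
$\{a_\xi:\xi<\lambda\}$ of $U$.

Let $\mathcal B$ be the family of all nonseparable balls which are
contained in $U$ and have the form $B(a_\xi,s)$ with $s$ rational. Every
nonseparable ball $B(x,r)\subseteq U$ contains a member of $\mathcal B$.
To see this, choose $a_\xi$ with $2d(x,a_\xi)<r-\rho(x)$ and a rational
$s$ with
\[
\rho(x)+d(x,a_\xi)<s<r-d(x,a_\xi).
\]
Then $s>\rho(a_\xi)$ and $B(a_\xi,s)\subseteq B(x,r)$. Since
$1\leq|\mathcal B|\leq\lambda$, we can list
$\mathcal B\times\omega_1\times\{0,1\}$, possibly with repetitions, as
$(B_\xi,\alpha_\xi,i_\xi)_{\xi<\lambda}$.

By recursion on $\xi<\lambda$, we define separable saturated sets
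$S_\xi\subseteq U$, pairwise disjoint open sets $W_\xi$ and ordinals
$g(\xi)<\omega_1$. At stage $\xi$, the set
$V_\xi=\bigcup_{\eta<\xi}S_\eta$ is saturated and has density at most
$\max\{|\xi|,\omega\}<\lambda$. By the minimality of $\lambda$, we have
$\dens B_\xi\geq\lambda$. So there is a point
$p_\xi\in B_\xi\setminus V_\xi$. Put
\[
S_\xi=\sat\{p_\xi,a_\xi\}\qquad\text{and}\qquad W_\xi=S_\xi\setminus V_\xi.
\]
The set $W_\xi$ contains $p_\xi$, and it is open by Lemma \ref{sat}(1).
Being separable, $S_\xi$ meets $W_\eta$ for only countably many
$\eta<\xi$. Choose $g(\xi)<\omega_1$ such that $g(\xi)\geq\alpha_\xi$ and
$g(\xi)\geq g(\eta)$ for all these $\eta$.

The set $\bigcup_\xi W_\xi=\bigcup_\xi S_\xi$ is saturated, hence closed,
and it contains every $a_\xi$. So it equals $U$. Define
\[
U_\alpha=\bigcup\{W_\xi: g(\xi)<\alpha\}\qquad\text{and}\qquad
Q=\bigcup\{W_\xi: i_\xi=1\}.
\]
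The $U_\alpha$ increase to $U$ and satisfy (a). If $g(\xi)<\alpha$, then
$S_\xi\subseteq U_\alpha$, by the choice of $g(\xi)$ and the inclusion
$S_\xi\subseteq\bigcup_{\eta\leq\xi}W_\eta$. Thus $U_\alpha$ is the union
of these sets $S_\xi$, and so it is saturated.

Finally, let $B\in\mathcal B$ and $\alpha<\omega_1$. If
$(B_\xi,\alpha_\xi,i_\xi)=(B,\alpha,0)$, then
$p_\xi\in B\setminus(U_\alpha\cup Q)$. So $U_\alpha\cup Q$ contains no
member of $\mathcal B$, which gives (c). If
$(B_\xi,\alpha_\xi,i_\xi)=(B,\alpha,1)$, then
$p_\xi\in Q\setminus U_\alpha$, which gives (d).
\end{proof}

\begin{prop}\label{local}
If $X$ is locally separable and not separable, then $\CL(X)$ contains a
plank and a ladder.
\end{prop}
\begin{proof}
With the sets of Lemma \ref{chain}, put
\[
A_\alpha=X\setminus U_\alpha\qquad\text{and}\qquad
A'_\alpha=X\setminus(U_\alpha\cup Q).
\]
These are closed, and they are nonempty by (c). By Lemma \ref{sat}(3),
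$d(x,A_\alpha)$ equals $\rho(x)$ for $x\in U_\alpha$, and it is $0$
otherwise. Let $E$ be the set of countable limit ordinals. By (a),
\begin{equation}\label{cont}
A_\beta\to A_\delta\quad\text{as }\beta\uparrow\delta,\qquad
\text{for every }\delta\in E.
\end{equation}

\smallskip\noindent{\bf Claim.} \emph{Every $Z$ in the closure of
$\{A_\alpha:\alpha<\omega_1\}$ meets $Q$, and has a neighbourhood which
contains $A_\alpha$ for only countably many $\alpha$.}

By (b), there is a ball $B(x_0,r_0)\subseteq U$ with $r_0>\rho(x_0)$.
Since $d(x_0,A_\alpha)\leq\rho(x_0)$ for all $\alpha$, we have
$d(x_0,Z)<r_0$. So $Z$ meets $U_\beta$ for some $\beta$. The neighbourhood
$\Diamond U_\beta$ of $Z$ contains $A_\alpha$ only if $\alpha<\beta$.
Therefore $Z$ is in the closure of $\{A_\alpha:\alpha<\beta\}$, and
$Z\supseteq A_\beta$ by Lemma \ref{basic}(1). By (d), $Z$ meets $Q$. This
proves the claim.

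\smallskip
Let $T=\omega_1$. By \eqref{cont} and the claim, the points
$z_\delta=A_\delta$ and $w_\beta=A_\beta$ form a ladder. For the plank,
put $y_\delta=A_\delta$ and
\[
\Phi(\beta,\gamma)=A'_\beta\cup A_\gamma\quad(\gamma<\omega_1),\qquad
\Phi(\beta,\omega_1)=A'_\beta.
\]
To check (P1), fix $\beta$ and $x\in X$, and let $r=d(x,A'_\beta)$. If
$r>0$, then $B(x,r)\subseteq U_\beta\cup Q$. By (c), this ball is
separable, hence Lindel\"of, and so it is contained in $U_\gamma$ for all
large $\gamma$. Thus $d(x,\Phi(\beta,\gamma))=r$ for all large $\gamma$,
and the same is trivially true if $r=0$.

For $\beta<\delta$, we have
$A_\delta\subseteq\Phi(\beta,\delta)\subseteq A_\beta$. So (P2) follows
from \eqref{cont} and Lemma \ref{basic}(3). Every set in the closure of
$\{A'_\beta:\beta<\omega_1\}$ is contained in the closed set
$X\setminus Q$. So (P3) follows from the claim.
\end{proof}

\section{$\omega$-chains of finite sets over a family of formal balls}

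We now come to the construction which replaces a continuous chain of tails
when no such chain is available. In this section, $X$ is an arbitrary
metric space which carries the following structure.

\begin{defi}\label{system}
A \emph{point-countable system} in $X$ consists of real numbers $0<r<r'$,
formal balls $(x_\beta,r)$ for $\beta<\omega_1$, and separated sets $C$
and $Q=\{q_\beta:\beta<\omega_1\}$, where the $q_\beta$ are distinct, such
that
\begin{enumerate}[(1)]
\item $B(x_\beta,r)\cap C$ is uncountable for every $\beta$;
\item each point of $C$ lies in $B(x_\beta,r')$ for only countably many
$\beta$;
\item $B(x_\beta,r')\cap Q=\emptyset$ for every $\beta$.
\end{enumerate}
\end{defi}

Fix such a system. The set $\Seq$ has cardinality $\omega_1$. So, by (1)
and a recursion of length $\omega_1$, there is a \emph{one-to-one} map
$c:\Seq\to C$ such that
\[
c(t)\in B(x_\beta,r),\qquad\text{where $\beta$ is the last entry of $t$.}
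\]
Let $C_0$ be its range. By (3), every point of $C_0$ is at distance more
than $r'-r$ from every point of $Q$. Hence $C_0$ and $Q$ are disjoint, and
$C_0\cup Q$ is $\epsilon$-separated for some $\epsilon>0$, which we fix.

For a sequence $\sigma$ of countable ordinals, of length at most $\omega$,
put
\[
K(\sigma)=\{c(t): t\in\Seq\text{ is an initial segment of }\sigma\}.
\]
For $t\in\Seq$, the set $K(t)$ is finite, and
\begin{equation}\label{em}
\{(x_\beta,r):\beta\text{ is an entry of }t\}\prec_{EM}K(t).
\end{equation}
If $\sigma$ is infinite, then $K(\sigma)$ is the union of the
$\omega$-chain $(K(\sigma|n))_{n>0}$, where $\sigma|n$ is the initial
segment of length $n$. By Lemma \ref{basic}(2), it is also the limit of
this chain. The next lemma shows that there are no other limits, however
the rest of $X$ is placed with respect to $C_0$.

\begin{lem}\label{completion}
Let $Q'$ be either $\emptyset$ or $Q$, and let $Z\in\CL(X)$ be in the
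closure of $\{K(t)\cup Q': t\in\Seq\}$. Then $Z=K(\sigma)\cup Q'$ for a
possibly empty sequence $\sigma$ of length at most $\omega$. Consequently,
$d(x_\beta,Z)>r$ for some $\beta<\omega_1$.
\end{lem}
\begin{proof}
By Lemma \ref{basic}(1), $Q'\subseteq Z\subseteq C_0\cup Q'$. Put
$\Sigma=\{s\in\Seq: c(s)\in Z\}$. For $s\in\Sigma$, the set
$\mathcal O_s=\Diamond B(c(s),\epsilon)$ is a neighbourhood of $Z$. Since
$c$ is one-to-one and $C_0\cup Q$ is $\epsilon$-separated, $\mathcal O_s$
contains $K(t)\cup Q'$ only if $t$ extends $s$.

This has two consequences. First, for $s\in\Sigma$, the set $Z$ is in the
closure of a family of supersets of $K(s)$, and so $K(s)\subseteq Z$. Thus
$\Sigma$ is closed under nonempty initial segments. Second, for
$s,s'\in\Sigma$, the neighbourhood $\mathcal O_s\cap\mathcal O_{s'}$
contains some $K(t)\cup Q'$. So $s$ and $s'$ have a common extension, and
one of them extends the other. Hence $\Sigma$ is the set of nonempty
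finite initial segments of a single sequence $\sigma$, and
$Z=K(\sigma)\cup Q'$.

As $K(\sigma)$ is countable, conditions (2) and (3) of Definition
\ref{system} give a $\beta$ with $B(x_\beta,r')\cap Z=\emptyset$. Then
$d(x_\beta,Z)\geq r'>r$.
\end{proof}

\begin{prop}\label{chains}
If $X$ has a point-countable system, then $\CL(X)$ contains a plank and a
ladder.
\end{prop}
\begin{proof}
Let $T=\Seq$ and $E=\{\delta:\omega\leq\delta<\omega_1\}$. For each
$\delta\in E$, fix a surjection $\sigma_\delta:\omega\to\delta$. Then
$\sigma_\delta|n\in\Seq_\delta$ for all $n>0$, and \eqref{em} implies that
\begin{equation}\label{meets}
d(x_\beta,K(\sigma_\delta))<r\qquad\text{for every }\beta<\delta.
\end{equation}

Put $z_\delta=K(\sigma_\delta)$ and $w_t=K(t)$. Since
$K(\sigma_\delta|n)\to K(\sigma_\delta)$, condition (L1) holds. In
particular, any $Z$ in the closure of the $z_\delta$ is in the closure of
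the $K(t)$. By Lemma \ref{completion}, such a $Z$ has a neighbourhood of
the form $\{A: d(x_\beta,A)>r\}$. By \eqref{meets}, this neighbourhood
contains $z_\delta$ only if $\delta\leq\beta$. So (L2) holds.

For the plank, write $Q_\gamma=\{q_\beta:\beta<\gamma\}$ and put
\[
\Phi(t,\gamma)=K(t)\cup Q_\gamma\quad(\gamma\leq\omega_1),\qquad
y_\delta=K(\sigma_\delta)\cup Q_\delta.
\]
All these sets are closed, as they are subsets of $C_0\cup Q$. Conditions
(P1) and (P2) follow from Lemma \ref{basic}(2). For (P3), let $Z$ be in
the closure of $\{K(t)\cup Q: t\in\Seq\}$. By Lemma \ref{completion},
$Q\subseteq Z$ and $d(x_\beta,Z)>r$ for some $\beta$. Therefore
\[
\mathcal O=\{A: d(x_\beta,A)>r\}\cap\Diamond B(q_\beta,\epsilon)
\]
is a neighbourhood of $Z$. If $\delta>\beta$, then $d(x_\beta,y_\delta)<r$
by \eqref{meets}. If $\delta\leq\beta$, then $y_\delta$ misses
$B(q_\beta,\epsilon)$. So $\mathcal O$ contains no $y_\delta$.
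\end{proof}

\section{Normality of $\CL(X)$}

It remains to treat the spaces which are not locally separable. Around a
point with no separable neighbourhood, uncountable separated sets can be
found at three different scales. We take tails in the innermost one, and
each of the other two serves one side of a dichotomy.

\begin{prop}\label{nonlocal}
If some point of $X$ has no separable neighbourhood, then $\CL(X)$
contains a plank and a ladder.
\end{prop}
\begin{proof}
Let $o$ be such a point. If $M\subseteq X$ is not separable, then
$M\setminus B(o,1/n)$ is not separable for some $n$. So there is $R>0$
such that $X\setminus B(o,3R)$ is not separable, and there is $R_1>0$ such
that $B(o,R)\setminus B(o,2R_1)$ is not separable. In particular,
$2R_1<R$. By Fact \ref{metric}, choose separated sets, each enumerated
without repetitions,
\[
\begin{array}{l}
Q=\{q_\beta:\beta<\omega_1\}\subseteq X\setminus B(o,3R),\\[2pt]
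P=\{p_\beta:\beta<\omega_1\}\subseteq B(o,R)\setminus B(o,2R_1),\\[2pt]
D=\{x_\beta:\beta<\omega_1\}\subseteq B(o,R_1).
\end{array}
\]
Put $S=X\setminus B(o,R)$ and
\[
A_\alpha=S\cup\{x_\beta:\alpha\leq\beta<\omega_1\}\qquad(\alpha<\omega_1).
\]
Let $E$ be the set of countable limit ordinals $\delta$ such that
$A_\beta\to A_\delta$ as $\beta\uparrow\delta$.

\medskip\noindent{\bf Case 1.} \emph{$E$ is stationary.}

The set $M=S\cup P\cup D$ is closed, and each $v\in P\cup D$ is isolated
in it. Let $N(v)$ be a ball around $v$ which meets $M$ only in $v$.
Consider the family
\[
\mathcal A=\{A_\alpha\cup P':\alpha<\omega_1,\ P'\subseteq P\}.
\]
Any $Z$ in the closure of $\mathcal A$ satisfies $Z\subseteq M$ and
$d(o,Z)\leq R_1$. Since $S\cup P$ misses $B(o,2R_1)$, such a $Z$ contains
some $x_\beta$. Then $\Diamond N(x_\beta)$ is a neighbourhood of $Z$, and
it contains $A_\alpha\cup P'$ only if $\alpha\leq\beta$. Hence, with
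$T=\omega_1$, the points $z_\delta=A_\delta$ and $w_\beta=A_\beta$ form a
ladder.

Next, write $P_\gamma=\{p_\beta:\beta<\gamma\}$ and put
\[
\Phi(\alpha,\gamma)=A_\alpha\cup P_\gamma\quad(\gamma\leq\omega_1),\qquad
y_\delta=A_\delta\cup P_\delta.
\]
Condition (P1) follows from Lemma \ref{basic}(2), and (P2) follows from
the definition of $E$ and Lemma \ref{basic}(3). Let $Z$ be in the closure
of $\{\Phi(\alpha,\omega_1):\alpha<\omega_1\}$. Then $P\subseteq Z$ and,
as we have just seen, $x_\beta\in Z$ for some $\beta$. So
$\Diamond N(x_\beta)\cap\Diamond N(p_\beta)$ is a neighbourhood of $Z$. If
it contained $y_\delta$, we would have both $\delta\leq\beta$ and
$\beta<\delta$. This proves (P3).

\medskip\noindent{\bf Case 2.} \emph{$E$ is not stationary.}

By Proposition \ref{chains}, it suffices to find a point-countable system.
The limit ordinals outside $E$ form a stationary set. Let $\delta$ be one
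of them. As the sets $A_\beta$ decrease, the failure of convergence at
$\delta$ gives a point $c_\delta\in X$ and rationals $0<r<r'$ with
\[
\sup_{\beta<\delta}d(c_\delta,A_\beta)<r<r'<d(c_\delta,A_\delta).
\]
By Fact \ref{fodor}, the same pair $r,r'$ works for all $\delta$ in some
stationary set $E'$. For $\delta\in E'$, the displayed inequalities imply
the following:
\begin{enumerate}[(i)]
\item $c_\delta\notin S$, and $d(c_\delta,x_\beta)>r'$ for all
$\beta\geq\delta$;
\item for every $\alpha<\delta$, there is $\beta$ with
$\alpha\leq\beta<\delta$ and $d(c_\delta,x_\beta)<r$.
\end{enumerate}
For (ii), note that $A_\alpha$ has a point at distance less than $r$ from
$c_\delta$, and that this point cannot belong to $A_\delta$.

Put $C=\{c_\delta:\delta\in E'\}$. If $\delta<\delta'$ are in $E'$, then
(ii) gives $\beta\geq\delta$ with $d(c_{\delta'},x_\beta)<r$, while
$d(c_\delta,x_\beta)>r'$ by (i). Thus $d(c_\delta,c_{\delta'})>r'-r$. So
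the points $c_\delta$ are distinct and $C$ is separated.

We now exchange the roles of the two families and regard the points
$x_\beta$ as centres. Let
\[
\Lambda=\{\beta<\omega_1: B(x_\beta,r)\cap C\text{ is uncountable}\}.
\]
Given $\alpha<\omega_1$, use (ii) to choose, for each $\delta\in E'$ above
$\alpha$, an ordinal $f(\delta)$ with $\alpha\leq f(\delta)<\delta$ and
$c_\delta\in B(x_{f(\delta)},r)$. By Fact \ref{fodor}, $f$ takes some
value on a stationary set, and that value belongs to $\Lambda$. Hence
$\Lambda$ is unbounded in $\omega_1$.

The formal balls $(x_\beta,r)$ with $\beta\in\Lambda$, re-indexed by
$\omega_1$, satisfy condition (1) of Definition \ref{system}. By (i),
$c_\delta\in B(x_\beta,r')$ only if $\beta<\delta$, which gives condition
(2). Finally, for $\delta\in E'$, both $c_\delta$ and $x_\delta$ lie in
$B(o,R)$, so that $r'<d(c_\delta,x_\delta)<2R$. Therefore
$B(x_\beta,r')\subseteq B(o,3R)$ for every $\beta$, and these balls miss
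$Q$. This is condition (3).
\end{proof}

We can now answer the question of Di Maio and Meccariello.

\begin{thm}\label{main}
For a metric space $(X,d)$ and the Wijsman topology on $\CL(X)$, the
following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is separable.
\item $\CL(X)$ is metrizable.
\item $\CL(X)$ is normal.
\item $\CL(X)$ is meta-Lindel\"of.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{basic}(4), condition (1) implies the other three. Clearly
(2) implies (3). If $X$ is not separable, then $\CL(X)$ contains a plank
and a ladder, by Proposition \ref{local} when $X$ is locally separable and
by Proposition \ref{nonlocal} otherwise. By Lemma \ref{test}, both (3) and
(4) then fail.
\end{proof}

Every property which holds in all separable metrizable spaces, and which
implies (3) or (4) for Tychonoff spaces, can be added to this list. In
particular, we have the following.

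\begin{cor}
For a Wijsman hyperspace of a metric space $(X,d)$, the properties of
being normal, collectionwise normal, paracompact, metacompact and
Lindel\"of coincide. They depend only on the topology of $X$, and not on
the choice of a compatible metric.\qed
\end{cor}

\section{Metric spaces vs.\ quasi-metric spaces}

A $T_1$ \emph{quasi-metric} on $X$ is a function
$d:X\times X\to[0,\infty)$ which vanishes exactly on the diagonal and
satisfies $d(x,z)\leq d(x,y)+d(y,z)$. Its balls $B(x,r)$ generate a
topology, and the Wijsman topology on $\CL(X)$ is defined by the same
functions $A\mapsto\inf_{a\in A}d(x,a)$ as before. These functions embed
$\CL(X)$ in $\mathbb{R}^X$, so that $\CL(X)$ is again Tychonoff.

The exchange of centres and points in Case 2 of Proposition \ref{nonlocal}
relies on the symmetry of $d$. The next example shows that
Theorem \ref{main} itself fails without symmetry.

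\begin{exa}\label{quasi}
Let $X=\{o\}\cup(\omega\times\omega_1)$, and put $|o|=0$ and
$|(n,\beta)|=2^{-n}$. Define $d(x,x)=0$ and, for $x\neq y$,
\[
d(x,y)=\begin{cases}
|x|+|y| & \text{if }x=(m,\alpha),\ y=(n,\beta),\ m>n\text{ and }
\beta\geq\alpha,\\
\max\{|x|,|y|\} & \text{otherwise.}
\end{cases}
\]
For distinct $x,y,z$, we have $d(x,y)+d(y,z)\geq|x|+|z|\geq d(x,z)$. So
$d$ is a $T_1$ quasi-metric. Let $u$ be the complete ultrametric given by
$u(x,y)=\max\{|x|,|y|\}$ for $x\neq y$. Then $u\leq d\leq2u$, and so $d$
and $u$ induce the same nonseparable topology.
\end{exa}

\begin{prop}
For the space $(X,d)$ of Example \ref{quasi}, the Wijsman hyperspace
$\CL(X)$ is paracompact, hence normal, but it is not metrizable.
\end{prop}
\begin{proof}
Let $\mathcal Y_\infty=\{A\in\CL(X): o\in A\}$. Every subset of $X$ which
contains $o$ is closed. For $A\in\mathcal Y_\infty$, the number $d(x,A)$
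is $0$ if $x\in A$, and it is $|x|$ otherwise. So $\mathcal Y_\infty$ is
homeomorphic to the Cantor cube $\{0,1\}^{\omega\times\omega_1}$. In
particular, $\mathcal Y_\infty$ is compact and $\CL(X)$ is not metrizable.

The rest of $\CL(X)$ is the union of the open and closed sets
\[
\mathcal Y_n=\{A: d(o,A)=2^{-n}\}\qquad(n<\omega).
\]
The members of $\mathcal Y_n$ are exactly the subsets of
$\{0,\ldots,n\}\times\omega_1$ which meet $\{n\}\times\omega_1$. For
$A\in\mathcal Y_n$, let $\mu(A)$ be the least $\beta$ with
$(n,\beta)\in A$. For $x=(m,\alpha)$, the definition of $d$ gives
\[
d(x,A)=\begin{cases}
0 & \text{if }x\in A,\\
2^{-m} & \text{if }m\leq n\text{ and }x\notin A,\\
2^{-n} & \text{if }m>n\text{ and }\mu(A)<\alpha,\\
2^{-n}+2^{-m} & \text{if }m>n\text{ and }\mu(A)\geq\alpha.
\end{cases}
\]
By the last two lines, each set $\{A\in\mathcal Y_n:\mu(A)=\beta\}$ is
open and closed, and the functions $d(x,\cdot)$ with $m>n$ are constant on
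it. By the first two lines, this set is homeomorphic to a Cantor cube.
Hence $\mathcal Y_n$ is a topological sum of compact spaces, and so it is
paracompact.

Now let an open cover of $\CL(X)$ be given. Finitely many of its members
cover $\mathcal Y_\infty$. Its trace on each $\mathcal Y_n$ has an open
refinement which is locally finite in $\mathcal Y_n$, and therefore in
$\CL(X)$. Together these form a $\sigma$-locally finite open refinement. A
regular space in which every open cover has such a refinement is
paracompact (\cite{engelking}, Theorem 5.1.11).
\end{proof}

\section{Future Work}

Theorem \ref{main} shows that, for Wijsman hyperspaces of metric spaces,
normality and the meta-Lindel\"of property both reduce to separability.
Our method does not decide whether the same is true of countable
paracompactness, since the model for a plank,
$\omega_1\times(\omega_1+1)$, is countably compact. We also do not know
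whether this product embeds as a closed subspace of $\CL(X)$ for every
nonseparable $X$.

The limits of the $\omega$-chains in Section 4 are infinite separated
sets, and so they are not compact. It would be interesting to determine
when the subspace of $\CL(X)$ formed by the compact sets is normal.
Finally, in view of Section 6, one may ask for a description, in terms of
formal balls, of the quasi-metric spaces whose Wijsman hyperspace is
normal.

\end{document}
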